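\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\title{A Short Proof of Edge Growth in Graph Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
DeVos and Thomass\'e~\cite{DT} proved that if $G$ is connected and has diameter at least $3$, then the average degree of $G^3$ is at least $\frac74\delta(G)$. We derive their theorem by summing one local inequality over all vertices.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $v(G)$, $e(G)$ and $\delta(G)$ for the order, the number of edges and the minimum degree of a graph $G$. The \emph{power} $G^k$ is the graph on $V(G)$ in which two distinct vertices are adjacent when their distance in $G$ is at most $k$.

The growth of graph powers was first studied by analogy with sumsets. In graph language, the Cauchy--Davenport theorem implies that $e(G^k)\ge k\,e(G)$ for every connected Cayley graph $G$ of prime order and diameter greater than $k$. Hegarty~\cite{H} asked how much of this survives when $G$ is merely regular. He found that squaring need not increase the number of edges by any fixed proportion, while cubing does.

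\begin{theorem}[Hegarty]
For some absolute constant $c>0$, the inequality $e(G^3)\ge(1+c)\,e(G)$ holds whenever $G$ is connected, regular and of diameter at least $3$.
\end{theorem}

Hegarty's constant was about $0.087$, and Pokrovskiy~\cite{P1} raised it to $\frac16$. DeVos and Thomass\'e~\cite{DT} obtained the optimal value $\frac34$ as a consequence of the following theorem, which does not assume regularity.

\begin{theorem}[DeVos--Thomass\'e]
\label{main}
Every connected graph $G$ of diameter at least $3$ satisfies $e(G^3)\ge\frac78\,\delta(G)\,v(G)$.
\end{theorem}

Higher powers were later treated by DeVos, McDonald and Scheide~\cite{DMS} and by Pokrovskiy~\cite{P2}, both of which refer to~\cite{DT} for cubes. The purpose of this note is to give a simpler proof of Theorem~\ref{main}.

The proof in~\cite{DT} deletes the vertices whose degree in $G^3$ is at least $2\delta(G)$. It compares second neighbourhoods across the remaining components, groups these components by an equivalence relation, and shows that the neighbourhood of each class is a clique in $G^2$. After seven claims, it concludes with the Cauchy--Schwarz inequality. We show that no such decomposition is needed. The desired bound already holds on average over each closed neighbourhood, as a single shortest path from each vertex reveals, and a double count does the rest.

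Several ingredients come from earlier work. The threshold of twice the minimum degree, and the use of two disjoint neighbourhoods to reach it, are from~\cite{DT}. Our estimate $|N^3(v)|\ge |B|+d$ below is the counterpart of their claim~(6), with the set $B$ in place of an equivalence class. Hegarty~\cite[Section 2, Step 4]{H} also sums over neighbourhoods and divides by the multiplicity, though he counts different objects. Finally, we count each vertex in its own neighbourhood, as Pokrovskiy~\cite{P2} does for higher powers, and this gives the slightly stronger bound $e(G^3)\ge\frac18(7\delta(G)+3)\,v(G)$ at no cost.

The following example from~\cite{DT} shows that $\frac78$ cannot be increased. Arrange five cliques of orders $2k+1$, $2k$, $1$, $2k$, $2k+1$ in a row, join consecutive cliques completely, and remove a perfect matching from the second and from the fourth. The result is a $4k$-regular graph $G$ of order $8k+3$. Its cube lacks only the edges between the two end cliques, so
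\[
\frac{e(G^3)}{\delta(G)\,v(G)}=\frac{\binom{8k+3}{2}-(2k+1)^2}{4k(8k+3)}\longrightarrow\frac78
\qquad\text{as } k\to\infty .
\]

\section{Proof}

Let $N^k(v)$ be the set of vertices at distance at most $k$ from $v$, and let $N(v)=N^1(v)$. Thus $v\in N(v)$, any two vertices of $N(v)$ are at distance at most $2$, and $v$ has degree $|N^3(v)|-1$ in $G^3$.

\bigskip

\noindent{\it Proof of Theorem \ref{main}:}
Put $n=v(G)$ and $d=\delta(G)+1$, so that $|N(v)|\ge d$ for all $v$. Two vertices at distance $3$ have disjoint neighbourhoods, so $n\ge 2d$. Define the \emph{deficit} of a vertex $v$ to be
\[
f(v)=\max\{0,\;2d-|N^3(v)|\}.
\]

\noindent(1) Every vertex $x$ satisfies $\sum_{v\in N(x)}f(v)\le d^2/4$.

\smallskip

Let $B=\{v\in N(x): f(v)>0\}$, and consider any $v\in B$. Since $|N^3(v)|<2d\le n$ and $G$ is connected, there is a path $v,v_1,v_2,v_3$ whose ends are at distance $3$. A vertex $t\in N(x)\cap N(v_2)$ is within distance $2$ of both $v$ and $v_3$, so $N^3(t)$ contains the disjoint sets $N(v)$ and $N(v_3)$, and $f(t)=0$. Hence $B$ and $N(v_2)$ are disjoint. Both lie in $N^3(v)$, so $|N^3(v)|\ge|B|+d$, that is, $f(v)\le d-|B|$. The total deficit in $N(x)$ is therefore at most $|B|(d-|B|)\le d^2/4$, which proves~(1).

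\bigskip

Now sum (1) over all $n$ vertices $x$. Each deficit $f(v)$ is nonnegative and is counted $|N(v)|\ge d$ times, so $\sum_{v}f(v)\le dn/4$. Consequently
\[
2e(G^3)+n=\sum_{v}|N^3(v)|\ge 2dn-\sum_v f(v)\ge\tfrac74\,dn ,
\]
and so $e(G^3)\ge\frac18(7\delta(G)+3)\,n\ge\frac78\,\delta(G)\,v(G)$. \qed

\begin{thebibliography}{9}

\bibitem{DMS} M. DeVos, J. McDonald and D. Scheide, Average degree in graph powers, arXiv:1012.2950 (2010).

\bibitem{DT} M. DeVos and S. Thomass\'e, Edge growth in graph cubes, arXiv:1009.0343 (2010).

\bibitem{H} P. Hegarty, A Cauchy--Davenport type result for arbitrary regular graphs, arXiv:0910.2250 (2009).

\bibitem{P1} A. Pokrovskiy, Growth of graph powers, \emph{Electron. J. Combin.} 18(1) (2011), \#P88.

\bibitem{P2} A. Pokrovskiy, Edge growth in graph powers, \emph{Australas. J. Combin.} 58(2) (2014), 347--357.

\end{thebibliography}

\end{document}
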